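\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\val}{val}

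\begin{document}

\title{Ramification filtration and logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local field, Galois group, ramification filtration}
\subjclass[2010]{11S15, 11S20}

\begin{abstract}
Let $H_0$ be a finite Galois module over a local field of characteristic
$p$, satisfying Abrashkin's (Lie)-condition. Abrashkin proved that the
images of the ramification subgroups in $\operatorname{Aut}H_0$ are
determined by differential forms built from the connection on the \'etale
$\phi$-module of $H_0$. His proof rests on his explicit generators of the
ramification ideals modulo $p$-th commutators. We give a short direct
proof, for every $p$ and every exponent $p^M$, which does not use these
generators. The main step identifies the largest ramification break with
the pole order of the logarithmic derivative of a solution of the nilpotent
Artin--Schreier equation.
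\end{abstract}

\maketitle

\section*{Introduction}

Let $K=k((t))$, where $k$ is a finite field of characteristic $p$. Suppose
$e\ne0$ is a polynomial in $t^{-1}$ whose exponents are prime to $p$. The
extension given by $f^p-f=e$ has one ramification break, the degree of $e$.
Since $df=-de$, this break is also the pole order of $t\,df/dt$.

Abrashkin \cite[Theorem 1.1]{Ab5} obtained a wide generalization of this
fact. For a finite $\Z_p[\Gamma_K]$-module satisfying a (Lie)-condition, he
recovered the whole ramification filtration from differential forms
$\Omega[N]$ attached to the connection on its \'etale $\phi$-module. He
expands $\Omega[N]$ and recognizes its coefficients as the generators of
the ramification ideals found in \cite{Ab1,Ab2,Ab3}. So the difficulty lies
in the main theorem of \cite{Ab3}, which is proved by long computations in
enveloping algebras. The simplest proof of that theorem known to us is the
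deformation argument of \cite{Ab4} (period $p$) and \cite{Ab6} (period
$p^M$). It needs a filtration governed by $p$-adic digits, a set of
admissible exponents depending on approximation parameters, an auxiliary
Lie algebra built on this set, and a final computation of generators.

In this paper we prove the theorem on the forms $\Omega[N]$ directly, with
none of these constructions. From ramification theory we use only the basic
properties of the Herbrand function. (The mixed characteristic complement
\cite[Theorem 1.3]{Ab5} is a separate statement and is not discussed here.)

More precisely, let $f$ solve the nilpotent Artin--Schreier equation
$\sigma f=e\circ f$ with special $e$. We show that the largest break is
still the pole order of the logarithmic derivative $\Theta$ of $f$. To do
so we consider the Taylor series
$$u=(-f(t))\circ f(t(1+Y))=\Theta Y+\cdots$$
and rescale $Y$ so that its first $p-1$ coefficients are just integral. A
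crude estimate shows that $\sigma u\circ(-u)$ then reduces to a polynomial
of degree $<p$. This gives an Artin--Schreier covering $y^p-y=q(X)$ with
$1\leqslant\deg q<p$. A uniformizer of the field of definition of $f$
parametrizes this covering by polynomials. This locates the break and
forces $q$ to be linear, so that the break is detected by $\Theta$.
Finally, $\sigma^{-N}\Omega[N]$ is a conjugate of $-\Theta\,dt/t$ with the
same leading term when $N\gg0$.

Several ingredients are borrowed. Deforming $t$ and keeping only the linear
term is Abrashkin's idea, and our algebra $\cN$ is a variant of the one in
\cite[Sect.\,1.6]{Ab4}. Imai computes breaks for certain unipotent groups
over $\F_p$, using differentials in \cite{Im1} and similar weights in
\cite{Im2}. The description of the upper numbering by discs comes from
Deligne \cite{De} and Abbes--Saito \cite{AS}, and the linearity of $q$
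reflects the additivity of the coverings in \cite{Sa}. The comparison of two
Frobenius lifts by Taylor's formula is standard for crystals \cite{Ka}. For
the analogous relation between breaks and radii of convergence of $p$-adic
differential equations see \cite{Ke}. Whatever we need from these sources
is proved below.

\section{Statement of the main result}\label{S1}

\subsection{General notation}\label{S1.1}
Let $K_0=k_0((t_0))$ with $k_0$ finite of characteristic $p$. Let
$K=k((t))$, $t^{e_0}=t_0$, be a finite tamely ramified extension of $K_0$,
to be specified in Sect.\,\ref{S1.4}. The absolute Galois groups
$\Gamma_K\subset\Gamma_{K_0}$ have the same wild inertia subgroup $\cI$,
and in the upper numbering of \cite{Se} we have
$\Gamma_{K_0}^{(v)}=\Gamma_K^{(e_0v)}$ for $v>0$.

Let $\bC$ be the completed algebraic closure of $K$, with valuation
$\val$ such that $\val t=1$, ring of integers $\cO_{\bC}$, maximal ideal
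$\m$ and residue field $\bar k$. Fix compatible powers $t^r\in\bC$,
$r\in\Q$. Write $\bar t^{\,r}=[t^r]$ for their Teichm\"uller
representatives and put $\bar t_0^{\,r}=\bar t^{\,e_0r}$.

All our modules are killed by a fixed power $p^M$. We write
$V_S=V\otimes_{\Z_p}S$. A ring homomorphism or a derivation defined on $S$
is applied to $V_S$ through the second factor. The Frobenius of Witt
vectors is denoted by $\sigma$.

\subsection{Lifts modulo $p^M$ and pole orders}\label{S1.2}
Put $\cW=W_M(\bC)$ and $\cO=W_M(\cO_{\bC})$. For
$K\subset E\subset K^{sep}$ let
$$O(E)=W_M(\sigma^{M-1}E)[\bar t_0]\subset\cW,\qquad O_{sep}=O(K^{sep}).$$
These are the usual lifts attached to the $p$-basis $t_0$, cf.\,\cite{BM}.
They are flat over $\Z/p^M$ and stable under $\sigma$, with $O(E)/p=E$ and
$O(K)=W_M(k)((\bar t))$. If $E/K$ is finite Galois, then $O(E)$ is finite
\'etale and Galois over $O(K)$ with the same group. Hensel's lemma
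therefore gives the following property.
\medskip

{\bf (H)} {\it Let $S$ be an $O(K)$-algebra which is complete and separated
with respect to an ideal $I$, for example a nilpotent one. Then any
$O(K)$-algebra homomorphism $O(E)\to S/I$ lifts uniquely to $S$.}
\medskip

In particular, $\partial=\bar t\,d/d\bar t$ extends uniquely to a
derivation of $O_{sep}$, and this extension commutes with $\Gamma_K$.

Let $V\simeq\bigoplus_i\Z/p^{m_i}$ be a finite module. Then
$V_{\cW}\simeq\bigoplus_iW_{m_i}(\bC)$ contains $V_{\cO}$, and there is a
reduction map $\red:V_{\cO}\to V_{W(\bar k)}$.

\begin{definition}
The \emph{pole order} $\pol x$ of a non-zero $x\in V_{\cW}$ is the least
$r\in\Q$ such that $\bar t^{\,r}x\in V_{\cO}$. We put $\pol0=-\infty$.
\end{definition}

If $x$ has coordinates $\sum_{j<m_i}p^j[x_{ij}]$, then
$\pol x=\max(-\val x_{ij})$. Hence $\pol\sigma x=p\pol x$, and an element
$x\in V_{\cO}$ has $\red x\ne0$ iff $\pol x=0$. It follows that for a
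Laurent series in a root of $\bar t$ with coefficients
$x_r\in V_{W(\bar k)}$,
\begin{equation}\label{Epol}
\pol\Big(\sum_r x_r\bar t^{\,-r}\Big)=\max\{r\mid x_r\ne0\}.
\end{equation}

\subsection{Groups and Lie algebras of nilpotent class $<p$}\label{S1.3}
Let $L$ be a finite Lie $\Z/p^M$-algebra whose lower central series
$L=C_1(L)\supset C_2(L)\supset\cdots$ has $C_p(L)=0$. For any commutative
$\Z_p$-algebra $S$, the Campbell--Hausdorff law
$x\circ y=x+y+\frac12[x,y]+\cdots$ makes $L_S$ a group, in which the
inverse of $x$ is $-x$. Lie subalgebras are subgroups, and the normal
subgroups of $G(L)=(L,\circ)$ are the ideals of $L$, cf.\,\cite{La}.

For a derivation $\delta$ of $S$, define the logarithmic derivative
$D_\delta x$ of $x\in L_S$ by
$(x+\epsilon\,\delta x)\circ(-x)=\epsilon D_\delta x$, where
$\epsilon^2=0$. Put $\Ad(x)y=x\circ y\circ(-x)$. We use the standard
formulas, cf.\,\cite{BF},
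\begin{equation}\label{EAd}
\Ad(x)=\sum_{j=0}^{p-2}\frac{(\ad x)^j}{j!},\qquad
D_\delta x=\sum_{j=0}^{p-2}\frac{(\ad x)^j}{(j+1)!}\,\delta x,
\end{equation}
and the following consequence of the definition:
\begin{equation}\label{ED}
D_\delta(x\circ y)=D_\delta x+\Ad(x)D_\delta y.
\end{equation}

Call $e\in L_{O(K)}$ \emph{special} if it is a polynomial in
$\bar t^{\,-1}$ with coefficients in $L_{W(k)}$ whose non-zero exponents
are prime to $p$. For every continuous homomorphism
$\ell:\Gamma_K\to G(L)$ there are a special $e$ and $f\in L_{O_{sep}}$ such
that
\begin{equation}\label{EAS}
\sigma f=e\circ f,\qquad \tau f=f\circ\ell(\tau)\quad(\tau\in\Gamma_K).
\end{equation}
This is the nilpotent Artin--Schreier theory of \cite{Ab2}. To see it, take
a central ideal $J$ of order $p$ and, by induction, such a pair for $L/J$.
Lift $e$ to a special element. Lift $f$ and correct it by solving an
Artin--Schreier equation in $J\otimes K^{sep}$, so that
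$\sigma f=e\circ f$. Then $\tau\mapsto(-f)\circ\tau f$ differs from $\ell$
by a character with values in $J$. Classical Artin--Schreier theory gives a
pair for this character, and we add it to $(e,f)$.

Any pair satisfying \eqref{EAS} with special $e$ may be used below. (In
\cite{Ab5} the constant term of $e$ is also normalized. We do not need
this.)

\subsection{The (Lie)-condition and the forms $\Omega[N]$}\label{S1.4}
Let $H_0$ be a finite $\Z/p^M$-module with a continuous action
$\pi:\Gamma_{K_0}\to\Aut H_0$. Following \cite{Ab5}, assume:
\medskip

{\bf (Lie)} {\it $\pi(\cI)=\exp L$ for a Lie subalgebra
$L\subset\End_{\Z_p}H_0$ such that every product of $p$ elements of $L$ is
zero.}
\medskip

For $v>0$ let $L^{(v)}$ be the ideal of $L$ with
$\exp L^{(v)}=\pi(\Gamma_{K_0}^{(v)})$. Choose $K$ such that
$\pi(\Gamma_K)=\pi(\cI)$, put $H=H_0|_{\Gamma_K}$, and choose $e,f$ for
$\ell=\log\pi|_{\Gamma_K}$.

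The \'etale $\phi$-module of $H$ is $M(H)=(H_{O_{sep}})^{\Gamma_K}$, where
$\Gamma_K$ acts diagonally and $\phi$ is induced by $\sigma$. By
\eqref{EAS}, the operator $\cF=\exp(-f)$ carries the action of $\Gamma_K$
on the second factor of $H_{O_{sep}}$ to the diagonal action. So it gives
an isomorphism $\cF:H_{O(K)}\simeq M(H)$.

There is a unique connection $\nabla$ on $M(H)$ commuting with $\phi$,
cf.\,\cite{Fo}. Let $\wt B$ be the $O(K)$-linear operator on $M(H)$ such
that $\nabla m=\wt B(m)\,d\bar t/\bar t$ for $m\in\cF(H)$. Extend scalars
to $\cW$, so that $\phi$ becomes invertible, and put
$$\wt\Omega[N]=\phi^N\wt B\phi^{-N}\,d\bar t/\bar t,\qquad
\Omega[N]=\cF^{-1}\,\wt\Omega[N]\,\cF .$$
Let $\sigma^{-N}$ act on the coefficient of $d\bar t/\bar t$ only. We shall
see in Prop.\,\ref{Pforms} that there is a Laurent expansion in a root of
$\bar t_0$,
\begin{equation}\label{Eexp}
\sigma^{-N}\Omega[N]=\sum_{r\in\Q}\bar t_0^{\,-r}\,l_r\;d\bar t_0/\bar t_0,
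\qquad l_r\in L_{W(\bar k)}.
\end{equation}

\subsection{The main result}\label{S1.5}
The following is \cite[Theorem 1.1]{Ab5}.

\begin{Thm}\label{Tmain}
There is $N_0(H_0)\in\N$ with the following property. For every
$N\geqslant N_0(H_0)$ and every $v>0$, the ideal $L^{(v)}$ is the smallest
ideal $J$ of $L$ such that $l_r\in J_{W(\bar k)}$ for all $r\geqslant v$.
\end{Thm}

We deduce it by applying the next statement to the quotients of $L$.

\begin{Thm}\label{Tbreak}
Let $L\ne0$ be any finite Lie $\Z/p^M$-algebra with $C_p(L)=0$. Suppose
that $\ell,e,f$ satisfy \eqref{EAS}, that $e$ is special and that
$\ell(\cI)=L$. Put
$$\Theta=\Ad(-f)D_\partial f .$$
Then $\pol\Theta>0$, and for $v>0$ we have $\ell(\Gamma_K^{(v)})=0$ iff
$v>\pol\Theta$.
\end{Thm}

\section{The connection and the Taylor series}\label{S2}

In this section $L$ and $\ell,e,f$ are as in Sect.\,\ref{S1.3}.

\subsection{The Taylor homomorphism}\label{S2.1}
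Define a ring homomorphism $h:O(K)\to O(K)[[Y]]$ by
$$h\Big(\sum c_m\bar t^{\,m}\Big)=\sum c_m\bar t^{\,m}(1+Y)^m .$$
By (H) it extends uniquely to $h:O_{sep}\to O_{sep}[[Y]]$ with
$h(x)\equiv x\bmod Y$, and then $h(x)\equiv x+Y\partial x\bmod Y^2$.

Extend $\sigma$ to power series by $\sigma Y=Y^p$. The maps $\sigma h$ and
$h\sigma$ are related through the series
$$\mu=\frac1p\log\frac{1+Y^p}{(1+Y)^p}=-Y+\cdots\in Y\Z_p[[Y]].$$

\begin{Lem}\label{Ltaylor}
For $x\in O_{sep}$ we have
$$\sigma h(x)=\sum_{n\geqslant0}\frac{p^n}{n!}\,\mu^n\,h\sigma(\partial^nx)
\qquad\text{and}\qquad\partial\sigma x=p\,\sigma\partial x .$$
\end{Lem}

\begin{proof}
By the Leibniz rule, both sides of the first formula are ring homomorphisms
in $x$. Both are congruent to $\sigma$ modulo $Y$, and both send
$\sum c_m\bar t^{\,m}\in O(K)$ to
$\sum\sigma(c_m)\bar t^{\,pm}(1+Y^p)^m$. By (H) they are equal. Comparing
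the coefficients of $Y$ gives the second formula.
\end{proof}

\subsection{Logarithmic derivatives of $f$}\label{S2.2}
Put $b=D_\partial f$ and $\Theta=\Ad(-f)b$. Applying \eqref{ED} to the two
equations \eqref{EAS}, we obtain
\begin{gather}
p\,\sigma b=D_\partial e+\Ad(e)b,\label{Eb}\\
\tau b=b,\qquad\tau\Theta=\Ad(-\ell(\tau))\Theta\quad(\tau\in\Gamma_K).
\label{Egal}
\end{gather}
In particular, $b\in L_{O(K)}$.

\begin{Prop}\label{Pforms}
The element $\Theta_N=\Ad(\sigma^{-N}f)\Theta$ is a Laurent series in
$\bar t^{\,1/p^N}$ with coefficients in $L_{W(k)}$. In the situation of
Sect.\,\ref{S1.4},
$$\sigma^{-N}\Omega[N]=-\Theta_N\,d\bar t/\bar t .$$
\end{Prop}

\begin{proof}
By \eqref{EAS} and \eqref{Egal}, $\sigma^N\Theta_N=\Ad(f)\sigma^N\Theta$ is
$\Gamma_K$-invariant. So it lies in $L_{O(K)}$, which is the first claim.

The map $m\mapsto\partial m\,d\bar t/\bar t$ is a connection on $M(H)$. It
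commutes with $\phi$ because $\partial\sigma=p\sigma\partial$, so it equals
$\nabla$. From $\partial\exp f=b\exp f$ we get
$\partial\cF=-\cF b=-\Theta\cF$. Hence $\wt B=-\Theta$, and
$\phi^N\wt B\phi^{-N}=-\sigma^N\Theta$. Conjugation by $\cF^{-1}=\exp f$
gives $\Omega[N]=-\Ad(f)(\sigma^N\Theta)\,d\bar t/\bar t$.
\end{proof}

\subsection{The Lie algebra $\cN$}\label{S2.3}
For a rational $\rho>0$ put
$$\cN=\sum_{s=1}^{p-1}\bar t^{\,-s\rho}\,C_s(L)_{\cO}\subset L_{\cW}.$$
This is a Lie subalgebra, hence a subgroup. It is stable under
$\sigma^{-1}$, and
\begin{equation}\label{EN}
\bar t^{\,-\rho}L_{\cO}\subset\cN\subset\bar t^{\,-(p-1)\rho}L_{\cO}.
\end{equation}

A series $x=\sum x_a\bar t^{\,-a}\in L_{O(K)}$ belongs to $\cN$ iff
$x_a\in C_{s+1}(L)_{W(k)}$ whenever $s\geqslant1$ and $a>s\rho$. Indeed,
this condition is clearly sufficient. It is necessary by \eqref{Epol},
because elements of $\cN$ have pole order $\leqslant s\rho$ modulo
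$C_{s+1}(L)$. Thus \emph{membership in $\cN$ can be tested term by term}.
In particular, $\partial$ preserves $\cN\cap L_{O(K)}$, and $h$ maps it
into $\cN[[Y]]$.

The next lemma is the only place where we use that $e$ is special.

\begin{Lem}\label{Lweight}
If $\pol\Theta\leqslant\rho$, then $e$, $f$, $\sigma f$ and $p\,\sigma b$
belong to $\cN$.
\end{Lem}

\begin{proof}
Use induction on the nilpotent class, the case $L=0$ being trivial. Let $J$
be the last non-zero term of the lower central series. The lemma for $L/J$
gives $e,\partial e,f\in\cN+J_{\cW}$. Since $J$ is central, $\ad e$ and
$\ad f$ map $\cN+J_{\cW}$ into $\cN$. As $\Theta\in\cN$, formulas
\eqref{EAd} show that $b=\Ad(f)\Theta$, $\Ad(e)b$ and
$D_\partial e-\partial e$ lie in $\cN$. So by \eqref{Eb},
$$p\,\sigma b-\partial e\in\cN .$$
The exponents in $p\,\sigma b$ are divisible by $p$, and those in
$\partial e$ are prime to $p$. Hence both series lie in $\cN$. The
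non-constant terms of $e$ are unit multiples of the terms of $\partial e$,
so $e\in\cN$.

For large $n$ we have $\pol\sigma^{-n}f\leqslant\rho$. Therefore
$$f=\sigma^{-1}e\circ\dots\circ\sigma^{-n}e\circ\sigma^{-n}f\in\cN,$$
and $\sigma f=e\circ f\in\cN$.
\end{proof}

\subsection{The series $u$ and $w$}\label{S2.4}
Put
$$u=(-f)\circ h(f)=\sum_{n\geqslant1}u_nY^n,\qquad w=\sigma u\circ(-u).$$
Since $h(f)\equiv(Yb)\circ f\bmod Y^2$, we have $u_1=\Theta$.

\begin{Prop}\label{Pw}
If $\pol\Theta\leqslant\rho$, then $w\in\cN[[Y]]$.
\end{Prop}

\begin{proof}
From $h\sigma f=he\circ hf$ we get
$$w=(-\sigma f)\circ\Delta\circ he\circ f,\qquad\text{where }
\Delta=\sigma hf\circ(-h\sigma f).$$
By Lemma \ref{Lweight} it is enough to show that $\Delta\in\cN[[Y]]$. (If
$M=1$, then $\sigma h=h\sigma$ and $\Delta=0$.)

Let $S$ be the ring of divided power series
$\sum_{n\geqslant0}a_n\Lambda^{[n]}$ over $O_{sep}$, where
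$\Lambda^{[m]}\Lambda^{[n]}=\binom{m+n}{n}\Lambda^{[m+n]}$. Let $\delta$ be
its $O_{sep}$-linear derivation $\Lambda^{[n]}\mapsto\Lambda^{[n-1]}$. The
ring homomorphism $\psi(x)=\sum\partial^nx\,\Lambda^{[n]}$ from $O_{sep}$
to $S$ satisfies $\delta\psi=\psi\partial$. Put
$$A=\psi f\circ(-f)=\sum_{n\geqslant1}A_n\Lambda^{[n]}.$$
Consider the ring homomorphism
$\sum a_n\Lambda^{[n]}\mapsto\sum(p^n/n!)\mu^nh\sigma(a_n)$. It sends $f$
to $h\sigma f$ and, by Lemma \ref{Ltaylor}, $\psi f$ to $\sigma hf$. Hence
\begin{equation}\label{EDelta}
\Delta=\sum_{n\geqslant1}\mu^n\,h\Big(\frac{p^n}{n!}\,\sigma A_n\Big).
\end{equation}

By \eqref{ED} we have $D_\delta A=\psi b$. Expand the left side by
\eqref{EAd} and take the coefficient of $\Lambda^{[n-1]}$. This shows that
$A_n-\partial^{n-1}b$ is a $\Z_p$-linear combination of commutators of
$A_{n_1},\dots,A_{n_j}$ with $j\geqslant2$ and $n_1+\dots+n_j=n$. By
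induction, $A_n$ is a $\Z_p$-linear combination of commutators of length
at most $\min(n,p-1)$ in the elements $\partial^ib$.

Now $p^n/n!$ is divisible by $p^{\min(n,p-1)}$. This is clear for $n<p$,
and for $n\geqslant p$ its $p$-adic valuation is at least
$n-\frac{n-1}{p-1}\geqslant p-1$. So $(p^n/n!)\sigma A_n$ is a Lie
polynomial over $\Z_p$ in the elements $p\,\sigma\partial^ib$. These lie in
$\cN\cap L_{O(K)}$, because their terms are integer multiples of the terms
of $p\,\sigma b$. By \eqref{EDelta}, $\Delta\in\cN[[Y]]$.
\end{proof}

\section{Ramification filtration and discs}\label{S3}

\subsection{Parametrization by a uniformizer}\label{S3.1}
Let $\cW\langle Z\rangle\subset\cW[[Z]]$ be the ring of series whose
coefficients tend to zero $\bar t$-adically. Define $\cO\langle Z\rangle$,
$\bC\langle Z\rangle$ and $\cO_{\bC}\langle Z\rangle$ in the same way.

\begin{Prop}\label{Pdisc}
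Let $E/K$ be a finite totally ramified Galois extension with group $G$, and
let $\rho>0$ be rational. There is $P\in Z\cO\langle Z\rangle$ with the
following properties, where $\iota:O(E)\to\cW[[Z]]$ denotes $h$ followed by
the substitution $Y=\bar t^{\,\rho}P(Z)$.

{\rm a)} The image $Q$ of $P$ in $\bar k[Z]$ has degree $|G^{(\rho)}|$.

{\rm b)} $\iota(O(E))\subset\cW\langle Z\rangle$.

{\rm c)} If $v>\rho$ and $\tau\in G^{(v)}$, there is $z\in\m$ such that
$P([z])=0$ and $\iota(x)([z])=\tau x$ for all $x\in O(E)$.
\end{Prop}

\begin{proof}
Write $E=k((\varpi))$ and $t=g(\varpi)$, where $g\in k[[T]]$ has order
$|G|$. By Weierstrass preparation,
\begin{equation}\label{EW}
g(T)-t=\beta(T)\prod_{\tau\in G}(T-\tau\varpi),\qquad
\beta\in k[[t,T]]^\times .
\end{equation}
Put $i_\tau=\val(\tau\varpi/\varpi-1)$ and
$\varphi(s)=\sum_{\tau\in G}\min(i_\tau,s)$ for $s\geqslant0$. By
\cite[Ch.\,IV, \S3, Lemma 3]{Se}, $\varphi(s)$ is the value of the Herbrand
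function of $E/K$ at $|G|s$. Thus
$$G^{(\varphi(s))}=\{\tau\mid i_\tau\geqslant s\}.$$
Take the rational $s>0$ with $\varphi(s)=\rho$, and define $z_\tau$ by
$\tau\varpi=\varpi(1+t^sz_\tau)$. Then $z_\tau\in\cO_{\bC}$ iff
$\tau\in G^{(\rho)}$, and $z_\tau\in\m$ if $\tau\in G^{(v)}$ with $v>\rho$.

Substitute $T=\varpi(1+t^sZ)$ in \eqref{EW}. The factor $T-\tau\varpi$
becomes $\varpi t^s(Z-z_\tau)$. For $\tau\notin G^{(\rho)}$ write it as
$-\varpi t^sz_\tau(1-Z/z_\tau)$. The constants in front of these factors
have total valuation $1+\varphi(s)$, so
\begin{equation}\label{Eg}
g(\varpi(1+t^sZ))=
t\Big(1+t^\rho\,\eta(Z)\prod_{\tau\in G^{(\rho)}}(Z-z_\tau)\Big),
\end{equation}
where $\eta=\sum\eta_jZ^j\in\cO_{\bC}\langle Z\rangle$ reduces to a
non-zero constant. Put
$$P=\Big(\sum_j[\eta_j]Z^j\Big)\prod_{\tau\in G^{(\rho)}}(Z-[z_\tau]).$$
Then $P(0)=0$ because $z_1=0$, and a) holds.

For $x\in O(K)$ the coefficients of $h(x)$ have bounded pole order, so
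$\iota(x)\in\cW\langle Z\rangle$. Use $\iota$ to make
$\cW\langle Z\rangle$ an $O(K)$-algebra. By \eqref{Eg}, the substitution
$\varpi\mapsto\varpi(1+t^sZ)$ defines an $O(K)$-algebra homomorphism
$$\iota_1:O(E)\to E\to\bC\langle Z\rangle .$$
It agrees with $\iota\bmod p$ at $Z=0$, so $\iota_1=\iota\bmod p$ by (H).
The surjection $\cW\langle Z\rangle\to\bC\langle Z\rangle$ has nilpotent
kernel, so $\iota_1$ lifts to $\cW\langle Z\rangle$. This lift equals
$\iota$ by (H) applied to $\cW[[Z]]$ and the ideal $(p)$. This proves b).

For c) take $z=z_\tau$. The homomorphism $x\mapsto\iota(x)([z])$ from
$O(E)$ to $\cW$ fixes $O(K)$, because $P([z])=0$. Modulo $p$ it is the
substitution $\varpi\mapsto\tau\varpi$. By (H) it equals $\tau$.
\end{proof}

\subsection{Artin--Schreier coverings parametrized by polynomials}
\label{S3.2}

\begin{Lem}\label{Lpoly}
Let $q,Q,R$ be polynomials over $\bar k$ with $1\leqslant\deg q<p$,
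$\deg Q\geqslant1$ and $R^p-R=q(Q)$. Then $p$ divides $\deg Q$, and
$\deg q=1$.
\end{Lem}

\begin{proof}
Let $d=\deg q$. We have $p\deg R=d\deg Q$, which gives the first claim.
Differentiation gives $-R'=q'(Q)Q'$. If $Q'=0$, then $Q$ and $R$ are both
polynomials in $Z^p$, and we may replace $Z^p$ by $Z$. So we can assume
that $Q'\ne0$. Then
$$(d-1)\deg Q\leqslant\deg R'<\deg R<\deg Q,$$
and $d=1$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{S4}

\subsection{Proof of Theorem \ref{Tbreak}}\label{S4.1}
Let $E$ be the fixed field of the kernel of $\ell$. Then $E/K$ is totally
ramified, $\ell$ identifies $G=\Gal(E/K)$ with $G(L)$, and
$f\in L_{O(E)}$.

Suppose that $\pol\Theta\leqslant0$. Then Lemma \ref{Lweight} applies to
every $\rho>0$, and \eqref{EN} gives $f\in L_{\cO}$. Since $\cI$ acts
trivially on $\bar k$, reducing $\tau f=f\circ\ell(\tau)$ gives
$\ell(\cI)=0$, a contradiction. Hence
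$$\rho:=\max_{1\leqslant n<p}\frac{\pol u_n}{n}\geqslant\pol\Theta>0 .$$
We shall prove that $\rho$ is the largest break of $G$ and that
$\rho=\pol\Theta$.
\medskip

{\it Step 1: rescaling.} Let $u^*(X)$ and $w^*(X)$ be obtained from $u$ and
$w$ by the substitution $Y=\bar t^{\,\rho}X$. With $\sigma X=X^p$ we have
\begin{equation}\label{Estar}
w^*=\sigma u^*\circ(-u^*).
\end{equation}
In particular, $w^*\equiv-u^*\bmod X^p$. By the choice of $\rho$, the
coefficients of $X,\dots,X^{p-1}$ in $w^*$ lie in $L_{\cO}$, and one of
them has non-zero reduction. For $n\geqslant p$, Prop.\,\ref{Pw} and
\eqref{EN} show that the coefficient of $X^n$ in $w^*$ has pole order at
most $(p-1-n)\rho<0$. So $w^*\in XL_{\cO}[[X]]$, and $\red w^*$ is a
non-zero polynomial of degree $<p$. Iterating \eqref{Estar}, we obtain the
$X$-adically convergent product
$$u^*=(-w^*)\circ(-\sigma w^*)\circ(-\sigma^2w^*)\circ\cdots\in
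XL_{\cO}[[X]],$$
and $\red u^*\ne0$.

Take $P$, $Q$ and $\iota$ from Prop.\,\ref{Pdisc}. By the definition of
$u$,
\begin{equation}\label{Ekey}
u^*(P(Z))=(-f)\circ\iota(f).
\end{equation}

{\it Step 2: $G^{(v)}=1$ for $v>\rho$.} Let $\tau\in G^{(v)}$, and evaluate
\eqref{Ekey} at the point $[z]$ of Prop.\,\ref{Pdisc}\,c). The right side
gives $(-f)\circ\tau f=\ell(\tau)$. The series $u^*$ and $P$ have integral
coefficients and $[z]$ is topologically nilpotent, so the left side gives
$u^*(P([z]))=u^*(0)=0$. Hence $\tau=1$.
\medskip

{\it Step 3: $G^{(\rho)}\ne1$ and $\rho=\pol\Theta$.} Refine the lower
central series of $L$ to a chain of ideals with quotients of order $p$.
There are consecutive members $J\supset J'$ such that $\red u^*$ lies in
$J_{W(\bar k)}[[X]]$ but not in $J'_{W(\bar k)}[[X]]$. An isomorphism
$J/J'\simeq\F_p$ gives a projection
$$J_{W(\bar k)}[[X]]\to\bar k[[X]],$$
which turns $\circ$ into addition and $\sigma$ into the $p$-th power. Let
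$y\ne0$ and $q$ be the images of $\red u^*$ and $\red w^*$. By
\eqref{Estar},
$$y^p-y=q(X).$$
Since $y(0)=0$, we have $q\ne0$ and $q(0)=0$. Thus $1\leqslant\deg q<p$.

By \eqref{Ekey} and Prop.\,\ref{Pdisc}\,b), the coefficients of $u^*(P(Z))$
tend to zero. So its reduction is a polynomial, and therefore $R=y(Q(Z))$
is a polynomial. It satisfies $R^p-R=q(Q)$, and Lemma \ref{Lpoly} applies.
First, $p$ divides $\deg Q=|G^{(\rho)}|$, so $G^{(\rho)}\ne1$. Second, $q$
is linear, so the coefficient of $X$ in $y$ is non-zero. This coefficient
is the image of $\red(\bar t^{\,\rho}\Theta)$, whence $\pol\Theta=\rho$.

Theorem \ref{Tbreak} is proved.\qed

\subsection{From $\Theta$ to $\Omega[N]$}\label{S4.2}

\begin{Lem}\label{Llead}
Under the assumptions of Theorem \ref{Tbreak}, $\pol\Theta_N=\pol\Theta$
for all sufficiently large $N$.
\end{Lem}

\begin{proof}
Let $\rho=\pol\Theta$, and write $\Theta=\bar t^{\,-\rho}\theta+\Theta'$
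with $0\ne\theta\in L_{W(\bar k)}$ and $\pol\Theta'<\rho$. The group $\cI$
fixes $\bar t^{\,\rho}$ and acts trivially on $\bar k$. So \eqref{Egal} and
$\ell(\cI)=L$ give $\Ad(x)\theta=\theta$ for all $x\in L$. By \eqref{EAd},
$\Ad(x)-1$ is the product of an invertible operator and $\ad x$. Hence
$[x,\theta]=0$ for all $x\in L$, and $\theta$ is central in $L_{\cW}$. It
follows that
$$\Theta_N=\bar t^{\,-\rho}\theta+\Ad(\sigma^{-N}f)\Theta'.$$
The last term has pole order at most
$\pol\Theta'+(p-2)p^{-N}\max(0,\pol f)$, which is less than $\rho$ for
large $N$.
\end{proof}

Now return to the situation of Theorem \ref{Tmain}. For an ideal $J\ne L$,
the images of $\ell,e,f$ modulo $J$ satisfy the assumptions of Theorem
\ref{Tbreak}. The formation of $\Theta$ and $\Theta_N$ commutes with
passing to $L/J$. Since $L$ has finitely many ideals, there is $N_0(H_0)$
such that the equality of Lemma \ref{Llead} holds for all these quotients
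and all $N\geqslant N_0(H_0)$.

By Prop.\,\ref{Pforms} and \eqref{Eexp},
$\Theta_N=-e_0\sum_r\bar t^{\,-e_0r}l_r$, where $e_0$ is prime to $p$. So
for $N\geqslant N_0(H_0)$ and $v>0$, Theorem \ref{Tbreak} and \eqref{Epol}
give
\begin{align*}
L^{(v)}\subset J&\iff\ell(\Gamma_K^{(e_0v)})\subset J\\
&\iff e_0v>\pol(\Theta_N\bmod J_{\cW})\\
&\iff l_r\in J_{W(\bar k)}\ \text{ for all }r\geqslant v .
\end{align*}
For $J=L$ the first and the last conditions both hold. Theorem \ref{Tmain}
is proved.\qed

\begin{remark}
For $L\ne0$, the case $J=0$ says that $\Gamma_{K_0}^{(v)}$ acts trivially
on $H_0$ iff $v>\max\{r\mid l_r\ne0\}$. This is
\cite[Corollary 1.2]{Ab5}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.\,Abbes, T.\,Saito, \emph{Ramification of local fields with
imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem{Ab1} V.\,Abrashkin, \emph{Ramification filtration of the Galois
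group of a local field}, Amer. Math. Soc. Transl. Ser.\,2, \textbf{166}
(1995), 35--100.

\bibitem{Ab2} V.\,Abrashkin, \emph{Ramification filtration of the Galois
group of a local field. II}, Proc. Steklov Inst. Math. \textbf{208} (1995),
15--62.

\bibitem{Ab3} V.\,Abrashkin, \emph{A ramification filtration of the Galois
group of a local field. III}, Izv. Math. \textbf{62} (1998), 857--900.

\bibitem{Ab4} V.\,Abrashkin, \emph{Ramification filtration via
deformations}, Mat. Sb. \textbf{212} (2021), no.\,2, 3--37;
arXiv:1701.02207.

\bibitem{Ab5} V.\,Abrashkin, \emph{Ramification filtration and differential
forms}, Izv. Math. \textbf{87} (2023), 421--438. Statements are numbered as
in the arXiv version.

\bibitem{Ab6} V.\,Abrashkin, \emph{Ramification filtration via
deformations, II}, J. Number Theory (2025); arXiv:2402.04053.

\bibitem{BM} P.\,Berthelot, W.\,Messing, \emph{Th\'eorie de Dieudonn\'e
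cristalline III}, The Grothendieck Festschrift, vol.\,I, Birkh\"auser,
1990, 173--247.

\bibitem{BF} A.\,Bonfiglioli, R.\,Fulci, \emph{Topics in Noncommutative
Algebra}, Lecture Notes in Math. \textbf{2034}, Springer, 2012.

\bibitem{De} P.\,Deligne, \emph{Les corps locaux de caract\'eristique $p$,
limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des
groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{Fo} J.-M.\,Fontaine, \emph{Repr\'esentations $p$-adiques des corps
locaux. I}, The Grothendieck Festschrift, vol.\,II, Birkh\"auser, 1990,
249--309.

\bibitem{Im1} K.\,Imai, \emph{Ramification groups of some finite Galois
extensions of maximal nilpotency class over local fields of positive
characteristic}, arXiv:2102.07928.

\bibitem{Im2} K.\,Imai, \emph{Ramification groups of Galois extensions over
local fields of positive characteristic with Galois group isomorphic to the
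group of unitriangular matrices}, arXiv:2508.21312.

\bibitem{Ka} N.\,Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki,
exp.\,409, Lecture Notes in Math. \textbf{317}, Springer, 1973, 167--200.

\bibitem{Ke} K.\,Kedlaya, \emph{Local monodromy of $p$-adic differential
equations: an overview}, Int. J. Number Theory \textbf{1} (2005), 109--154.

\bibitem{La} M.\,Lazard, \emph{Sur les groupes nilpotents et les anneaux de
Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954), 101--190.

\bibitem{Sa} T.\,Saito, \emph{Wild ramification and the characteristic
cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu \textbf{8} (2009),
769--829.

\bibitem{Se} J.-P.\,Serre, \emph{Local Fields}, Graduate Texts in Math.
\textbf{67}, Springer, 1979.

\end{thebibliography}

\end{document}
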